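# Intensity-field correlation of resonance fluorescence at arbitrary excitation: a sum rule and the limit of noise reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact sum rule for the intensity-field correlation of resonance fluorescence, valid at any excitation and for any finite number of atomic levels. It yields the zero-frequency squeezing and shows that a weak local oscillator makes the counts sub-Poissonian at all but finitely many laser powers. For a two-level atom, the joint fluctuations of intensity and field are non-classical at every frequency, for every drive, detuning and dephasing rate. They allow the counting noise to be lowered to 1/5 of shot noise, below the optimum 1/4 of direct detection. No arrangement of beam splitters, local oscillators, counters and linear electronics does better.

---

The light of a single driven atom can be quieter than shot noise. Direct counting of the fluorescence of a two-level atom removes at most 75% of the long-time noise [1,2], and homodyne detection with a strong local oscillator (LO) removes at most about 28% [3]. Mandel compared the two effects and found the intensity to be the more non-classical variable [4]. Both are fragile. At zero frequency, the first disappears with detuning and the second with saturation.

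Vogel pointed out that a weak LO gives access to a third quantity, the correlation between intensity and field [5]. This correlation was measured for a cavity with a strong LO [6,7]. Gerber *et al.* then recorded it for a single $^{138}$Ba$^+$ ion with a weak LO and named it $g^{(1.5)}$ [8]. They noted that extracting squeezing from it would require weak excitation. Indeed, its known relation to the squeezing spectrum neglects third-order moments [6], and it fails for a strongly driven atom [9]. Later experiments observed the squeezing of a single emitter [10] and the intensity-field correlations of squeezed light [11]. The zero-delay statistics of fluorescence mixed with a coherent field have been analyzed in detail [12]. A recent study of an atom as a clock obtains the long-time noise 1/4 for direct counting and a poorer performance for one particular LO [13]. To our knowledge, neither the optimum over LOs nor a general relation valid at strong excitation has been given.

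Two questions therefore remain: (i) what $g^{(1.5)}$ says about non-classical noise when the excitation is not weak, and (ii) how far it allows the noise of a single atom to be reduced.

In this letter, we answer the first question with a sum rule that holds for multilevel atoms, and the second with a sharp bound for the two-level atom. The mechanism behind the sum rule is familiar from Kerr media and lossless bistable cavities. These conserve photon number while correlating it with the field, so that interference can reduce the noise [14,15]. Here we make the mechanism exact for an arbitrary finite-level emitter, without linearizing the fluctuations. All results are analytical.

We consider an emitter at rest with $d$ levels. In the frame rotating with the laser, its master equation is

$$
\dot\rho=\mathcal L\rho=-i[H_0,\rho]+\mathcal L_{\rm d}\rho+\sum_j\mathcal D[L_j]\rho+\sum_k\mathcal D[M_k]\rho , \tag{1}
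$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and $\mathcal L_{\rm d}\rho=\sum_j[\alpha_j^*L_j-\alpha_jL_j^\dagger,\rho]$. The $L_j$ are the fluorescence channels, and the $\alpha_j$ are the laser amplitudes driving them. The laser power $P=\sum_j|\alpha_j|^2$ is varied at fixed polarization. We assume a Hermitian excitation number $N$ with

$$
[N,L_j]=-L_j,\qquad [N,H_0]=[N,M_k]=0 . \tag{2}
$$

We also assume that, for each $P>0$, the emitter relaxes to a unique steady state $\rho$ in which it fluoresces.

The eight-level model of Ref. [8] has the structure of Eqs. (1) and (2). There, $N$ projects on the P$_{1/2}$ and D$_{3/2}$ manifolds, and $j$ labels the three polarizations at 493 nm. The Zeeman shifts and the 650 nm laser belong to $H_0$, and the $M_k$ describe decay at 650 nm. Pure dephasing can be added to the $M_k$.

The intensity, a field quadrature, and the intensity after mixing with an LO of amplitudes $\beta_j$ are

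$$
I=\sum_jL_j^\dagger L_j,\qquad X_c=\sum_j(c_j^*L_j+c_jL_j^\dagger),\qquad J_\beta=I+X_\beta+|\beta|^2 . \tag{3}
$$

Each such observable $A$ has a detection map $\mathcal A$. It is $\rho\mapsto\sum_jL_j\rho L_j^\dagger$ for $I$ and $\rho\mapsto\sum_j(c_j^*L_j\rho+c_j\rho L_j^\dagger)$ for $X_c$, and it extends linearly to $J_\beta$. By the quantum regression theorem, the normally and time-ordered correlation is $\langle{:}B(\tau)A(0){:}\rangle={\rm tr}[Be^{\mathcal L\tau}\mathcal A\rho]$ for $\tau\ge0$. We write

$$
k[A,B]=\int_0^\infty\! d\tau\,{\rm tr}\big[Be^{\mathcal L\tau}(\mathcal A-\langle A\rangle)\rho\big],\qquad S[A,B]=k[A,B]+k[B,A]. \tag{4}
$$

Thus $S$ is the connected correlation integrated over both signs of the delay. It is bilinear and is unchanged by adding constants to $A$ or $B$.

With detection efficiency $\eta$, the long-time variance of the counts is $1+Q$ times their mean, where

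$$
Q=\eta\,S[J_\beta,J_\beta]/\langle J_\beta\rangle . \tag{5}
$$

For a classical field, $S[J_\beta,J_\beta]$ is the zero-frequency spectral density of a real random process. A negative value is therefore non-classical, whatever the efficiency.

Our first result concerns an LO equal to the drive. For every power and every fixed $c$,

$$
S[J_\alpha,J_\alpha]=0,\qquad S[J_\alpha,X_c]=\Big(P\frac{\partial}{\partial P}-\frac12\Big)\langle X_c\rangle . \tag{6}
$$

The first identity expresses photon-number conservation. The second fixes the intensity-field correlation by the static nonlinear response.

To prove them, let $\mathcal NY=\frac12\{N,Y\}$ for any operator $Y$. Equation (2) gives

$$
(\mathcal L\mathcal N-\mathcal N\mathcal L)Y=\sum_jL_jYL_j^\dagger+\tfrac12\{X_\alpha,Y\}.
$$

Adding $\frac12\mathcal L_{\rm d}Y$, we obtain for the detection map of $J_\alpha$

$$
\mathcal J_\alpha-P=\mathcal L\mathcal N-\mathcal N\mathcal L+\tfrac12\mathcal L_{\rm d}. \tag{7}
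$$

The trace of Eq. (7) reads ${\rm tr}[(J_\alpha-P)Y]=-{\rm tr}[N\mathcal LY]$. In the steady state this gives $\langle J_\alpha\rangle=P$, or $\langle X_\alpha\rangle=-R$, where $R=\langle I\rangle$ is the total scattering rate. It also makes the integrand of $k[A,J_\alpha]$ a total derivative, so that

$$
k[A,J_\alpha]={\rm tr}\big[N(\mathcal A-\langle A\rangle)\rho\big]. \tag{8}
$$

For the opposite order, put $\rho'=P\,\partial\rho/\partial P$. Differentiating $\mathcal L\rho=0$ gives $\mathcal L\rho'=-\frac12\mathcal L_{\rm d}\rho$. Equation (7) then becomes $(\mathcal J_\alpha-P)\rho=\mathcal L(\mathcal N\rho-\rho')$. Since $\int_0^\infty e^{\mathcal L\tau}\mathcal LY\,d\tau=\rho\,{\rm tr}Y-Y$, we find

$$
k[J_\alpha,B]=-\tfrac12\langle\{N,B\}\rangle+\langle N\rangle\langle B\rangle+{\rm tr}[B\rho'] . \tag{9}
$$

Using $NL_j=\frac12\{N,L_j\}-\frac12L_j$ in Eq. (8), we have

$$
k[X_c,J_\alpha]=\tfrac12\langle\{N,X_c\}\rangle-\tfrac12\langle X_c\rangle-\langle N\rangle\langle X_c\rangle .
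$$

Adding Eq. (9) with $B=X_c$ proves the second identity.

For the first, Eq. (8) gives $k[J_\alpha,J_\alpha]=\langle Z\rangle$, with $Z=\sum_j(L_j^\dagger NL_j+\alpha_j^*NL_j+\alpha_jL_j^\dagger N)$. From $[N^2,L_j]=-(2N+1)L_j$ it follows that

$$
d\langle N^2\rangle/dt=-2\langle Z\rangle-\langle I+X_\alpha\rangle .
$$

The left side and the last term vanish in the steady state. Hence $\langle Z\rangle=0$, which completes the proof of Eq. (6).

We now express this result through the measured functions

$$
g^{(2)}(\tau)=\frac{\langle{:}I(\tau)I(0){:}\rangle}{R^2},\qquad g^{(1.5)}(\tau)=\frac{\langle{:}X_\alpha(\tau)I(0){:}\rangle}{R\,\langle X_\alpha\rangle}.
$$

For a resonantly driven two-level atom, the latter is the in-phase function $g^{(1.5)}_0$ of Ref. [8]. Let

$$
\kappa=1-\frac{d\ln R}{d\ln P}
$$

measure the departure of the saturation curve from linearity. Setting $c=\alpha$ after differentiating in Eq. (6) gives $S[J_\alpha,X_\alpha]=\kappa R$, and consequently $S[J_\alpha,I]=-\kappa R$. Substituting $J_\alpha=I+X_\alpha+P$ yields the sum rule

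$$
R\int_{-\infty}^{\infty}\big[g^{(1.5)}(\tau)-g^{(2)}(\tau)\big]d\tau=\kappa \tag{10}
$$

and the relation

$$
S[X_\alpha,X_\alpha]=R^2\int_{-\infty}^{\infty}\big[2g^{(1.5)}(\tau)-g^{(2)}(\tau)-1\big]d\tau . \tag{11}
$$

The left side of Eq. (11) is the zero-frequency squeezing of the quadrature in phase with the drive. This quadrature is squeezed exactly when the integral is negative. Neither weak excitation nor knowledge of the level parameters is required.

Equation (6) also shows how to obtain sub-Poissonian light when there is no squeezing. For $\beta=(1+\epsilon)\alpha$,

$$
S[J_\beta,J_\beta]=2\epsilon\kappa R+\epsilon^2S[X_\alpha,X_\alpha]. \tag{12}
$$

Whenever $\kappa\ne0$, this is negative for small $\epsilon$ of sign opposite to $\kappa$.

Moreover, $\kappa$ vanishes at no more than $2(d^2-1)$ laser powers. To see this, put $\lambda=\sqrt P$. The $d^2-1$ real components of $\rho$ solve a nonsingular linear system whose coefficients are affine in $\lambda$. By Cramer's rule, $R/\lambda=-\langle X_{\alpha/\lambda}\rangle$ is a ratio of polynomials of degree at most $d^2-1$. The condition $\kappa=0$ is $(\lambda\partial_\lambda-1)(R/\lambda)=0$, a polynomial equation of degree at most $2(d^2-1)$. It cannot hold identically, since then $R\propto P$, whereas $R$ is positive and bounded. Every emitter obeying our assumptions therefore gives sub-Poissonian counts with a suitable LO, except possibly at these powers.

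We turn to the size of the effect for a two-level atom with lowering operator $\sigma$. Its radiative decay rate is our unit of frequency, so that $L=\sigma$, $\alpha=-\Omega/2$ and $H_0=-\Delta\sigma^\dagger\sigma$. Here $\Omega>0$ is the Rabi frequency and $\Delta$ the detuning. The coherence decays at a rate $\Gamma\ge1/2$, which includes pure dephasing. We abbreviate

$$
\mu=\frac1\Gamma\in(0,2],\quad \delta=\frac\Delta\Gamma,\quad K=1+\delta^2,\quad s=\frac{\mu\Omega^2}{K},\quad D=1+s,\quad n=\frac{s}{2D}.
$$

Thus $s$ is the saturation parameter and $n$ the excited population.

We collect the intensity and two quadratures in the vector $v=(I,X_{\Omega/2},X_{i\Omega/2})^T$. With $e=(1,1,\delta)^T$, the Bloch equations are

$$
\frac{d\langle v\rangle}{dt}=-\Gamma\mathsf A(\langle v\rangle-ne),\qquad 
\mathsf A=\begin{pmatrix}\mu&-\mu&0\\ sK&1&\delta\\0&-\delta&1\end{pmatrix}. \tag{13}
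$$

An LO $\beta=\Omega(u_2+iu_3)/2$ corresponds to $J_\beta=u^Tv+|\beta|^2$, where $u=(1,u_2,u_3)^T$. Its mean flux is $u^T\mathsf Bu$, where, with $q=\mu/2D<1$,

$$
\frac{u^T\mathsf Bu}{n}=(1-q)u_1^2+\frac K{4q}\Big[\Big(u_2+\frac{2q}Ku_1\Big)^2+\Big(u_3+\frac{2q\delta}Ku_1\Big)^2\Big]. \tag{14}
$$

This defines a positive definite matrix $\mathsf B$ that describes the shot noise.

The excess noise is described by the Hermitian spectral matrix

$$
\mathsf S(\omega)=\int_{-\infty}^\infty d\tau\,e^{-i\omega\tau}\big[\langle{:}v(\tau)v^T(0){:}\rangle-n^2ee^T\big].
$$

Its entries are the intensity spectrum, the quadrature spectra and the spectra of the intensity-field correlation. For classical light it is positive semidefinite.

Our second result is that, for all $\Omega>0$, $\Delta$, $\Gamma$ and $\omega$, *the matrix $\mathsf S(\omega)$ has exactly one negative eigenvalue, and*

$$
\mathsf S(\omega)+\tfrac45\,\mathsf B\ \ge\ 0 . \tag{15}
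$$

For the proof, note that $\sigma^2=0$ makes the equal-time normally ordered covariance of $v$ equal to $n^2\Gamma\mathsf G$, with

$$
\mathsf G=DK\,{\rm diag}(0,1,1)-\mu\,ee^T .
$$

At delay $\tau>0$ the covariance is multiplied by $e^{-\Gamma\mathsf A\tau}$, and at delay $-\tau$ it is the transpose. With $\nu=\omega/\Gamma$, therefore,

$$
\mathsf S=n^2\big[(\mathsf A+i\nu)^{-1}\mathsf G+\mathsf G(\mathsf A^T-i\nu)^{-1}\big]=2n^2DK\,(\mathsf A+i\nu)^{-1}\mathsf W(\mathsf A^T-i\nu)^{-1}, \tag{16}
$$

where $\mathsf W=(\mathsf{AG}+\mathsf{GA}^T)/2DK$. Since $\mathsf Ae=(0,DK,0)^T$, we have

$$
\frac{\mathsf{AG}}{DK}=\begin{pmatrix}0&-\mu&0\\-\mu&1-\mu&(1-\mu)\delta\\0&-\delta&1\end{pmatrix},\qquad
\mathsf W=\begin{pmatrix}0&-\mu&0\\-\mu&1-\mu&-\mu\delta/2\\0&-\mu\delta/2&1\end{pmatrix}. \tag{17}
$$

The quadratic form of the inverse of $\mathsf W$ is

$$
h(w)=w^T\mathsf W^{-1}w=\Big(w_3-\frac\delta2w_1\Big)^2-\frac{2w_1w_2}\mu+\frac{\mu-1}{\mu^2}w_1^2 . \tag{18}
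$$

It is the sum of a square and a nondegenerate indefinite form in $w_1,w_2$. Hence $\mathsf W$ has two positive eigenvalues and one negative eigenvalue. By Eq. (16) and Sylvester's law of inertia, so does $\mathsf S(\omega)$.

Because there is only one negative eigenvalue, it can be bounded with a single trial vector for the inverse matrix. For real $f$, Eq. (16) gives

$$
2n^2DK\,f^T\mathsf S^{-1}f=h(\mathsf Af)+\nu^2h(f). \tag{19}
$$

We choose $f=(8,3,4\delta)^T$, for which $\mathsf Af=(5\mu,\ 8sK+3+4\delta^2,\ \delta)^T$. For $0<\mu\le2$,

$$
\begin{aligned}
h(f)&=16(\mu-4)/\mu^2<0,\\
h(\mathsf Af)&=-80sK+25\mu-55+\delta^2\big[(1-\tfrac52\mu)^2-40\big]\\
&\le-80sK-5-25(2-\mu)-24\delta^2 .
\end{aligned} \tag{20}
$$

Inverting the sum of squares in Eq. (14) gives

$$
\begin{aligned}
n\,f^T\mathsf B^{-1}f&=\frac{[f_1-2q(f_2+\delta f_3)/K]^2}{1-q}+\frac{4q}K(f_2^2+f_3^2)\\
&=64+\frac{4q}K+\frac{4q^2}{K^2(1-q)}\ \le\ 64+\frac{4q}{K(1-q)} .
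\end{aligned}
$$

Now $2nD=s$, and $qs\le1-q$ because $qD=\mu/2\le1$. Consequently,

$$
2n^2DK\,f^T\mathsf B^{-1}f\le64sK+4 . \tag{21}
$$

Equations (19)–(21) imply $f^T\mathsf S^{-1}f\le-\frac54f^T\mathsf B^{-1}f$. The matrix $\mathsf B^{1/2}\mathsf S^{-1}\mathsf B^{1/2}$ thus has an eigenvalue at or below $-5/4$, and this is its only negative one. The only negative eigenvalue of its inverse then lies in $[-4/5,0)$, which proves Eq. (15). The inequality is strict unless $\omega=0$, $\delta=0$ and $\mu=2$.

Equation (15) limits more than a single counter. Let beam splitters distribute the fluorescence among several counters, each with its own LO. Counter $k$ sees the field $\sqrt{\eta_k}(\sigma+\beta_k)$, with total efficiency $\eta=\sum_k\eta_k\le1$, and corresponds to a vector $u^{(k)}$. Consider any linear signal

$$
Y=\sum_k\int w_k(t)\,dN_k(t),
$$

where $dN_k$ are the counts and the real weights $w_k$ are square integrable. With Fourier transforms $\tilde w_k$ and $U=\sum_k\eta_k\tilde w_ku^{(k)}$, its variance is

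$$
{\rm Var}\,Y=V_{\rm shot}+\int\frac{d\omega}{2\pi}\,U^\dagger\mathsf SU,\qquad V_{\rm shot}=\int\frac{d\omega}{2\pi}\sum_k\eta_k|\tilde w_k|^2\,u^{(k)T}\mathsf Bu^{(k)} .
$$

The Cauchy-Schwarz inequality gives $U^\dagger\mathsf BU\le\eta\sum_k\eta_k|\tilde w_k|^2u^{(k)T}\mathsf Bu^{(k)}$. Together with Eq. (15), this yields

$$
{\rm Var}\,Y\ \ge\ \big(1-\tfrac45\eta\big)\,V_{\rm shot}. \tag{22}
$$

The bound covers every counting time and every electronic filter. It includes balanced homodyne detection as a limit.

Conversely, some sub-shot-noise signal exists at every frequency. Three counters whose $\beta_k$ are not collinear have linearly independent $u^{(k)}$, so their weights can select the negative direction of $\mathsf S(\omega)$. One counter suffices when $\mathsf S$ is real. By Eqs. (16) and (17), this holds at $\omega=0$. It also holds at all $\omega$ if $\Delta=0$ or $\Gamma=1/2$, since $\mathsf{AG}$ is then symmetric.

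It remains to show that the limit is reached. For purely radiative damping, $\mathsf{AG}=DK\,\mathsf W$, and so $\mathsf S(0)=2n^2\mathsf G\mathsf W^{-1}\mathsf G/DK$. Writing $p=e^Tu$ and using Eq. (18), we obtain

$$
u^T\mathsf S(0)u=2n^2\Big[\frac{2s-1}{D}\,p^2-2pu_1+\frac{(DKu_3-2\delta p)^2}{DK}\Big]. \tag{23}
$$

Direct detection, $u=(1,0,0)^T$, reproduces Mandel's formula $Q=\eta s(\delta^2-3)/KD^2$ [1]. A strong LO corresponds to $u_1=0$ and shows no zero-frequency squeezing at any phase once $s\ge1/2$. For $s\ge1/2$ and $\delta^2\ge3$, both conventional long-time tests therefore fail. Yet Eq. (23) is negative for $u_1=1$, $u_3=2\delta p/DK$ and small $p>0$. In this whole region, the noise reduction is due to the intensity-field correlation.

On resonance, a nonzero $u_3$ only raises a negative $Q$. For $u_3=0$ and $\beta=\Omega(p-1)/2$, Eqs. (14) and (23) give

$$
\frac Q\eta=\frac sD\,\frac{(2s-1)p^2/D-2p}{p+D(p-1)^2/4}. \tag{24}
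$$

The extreme values of the last fraction are the roots $x$ of $sx^2-x-4=0$, obtained by requiring a double root in $p$. The best LO thus achieves

$$
\frac{Q_{\min}(s)}\eta=-\frac{\sqrt{1+16s}-1}{2(1+s)} . \tag{25}
$$

At strong excitation this decays as $-2/\sqrt s$, compared with $-3/s$ for direct detection.

With $z=\sqrt{1+16s}$, Eq. (25) becomes

$$
\frac{Q_{\min}}\eta=-\frac45+\frac45\,\frac{(z-5)^2}{z^2+15}.
$$

The limit is therefore reached at $s=3/2$, and only there. Substitution in Eq. (24) confirms that $p=5/7$ attains it:

$$
\Omega=\frac{\sqrt3}2,\qquad \Delta=0,\qquad \beta=-\frac\Omega7,\qquad Q=-\frac45\,\eta . \tag{26}
$$

The optimal LO is in antiphase with the mean fluorescence field and carries $5/98$ of the fluorescence flux. In the notation of Ref. [8], the setting is $\Phi=\pi$ and $r=98/103$. At unit efficiency, the variance of the counts is one fifth of their mean.

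The results have some limitations. The observed noise reduction scales with $\eta$, although its sign and the normalized correlations do not. For a multilevel ion, Eqs. (10) and (11) need both signs of the delay and the sum over polarizations. The single-polarization curves of Ref. [8] therefore cannot be inserted directly. The bound (22) assumes a two-level atom, a stationary drive and constant coherent LOs. It does not cover optical filtering or feedback.

In summary, the intensity-field correlation obeys an exact sum rule at any excitation. Together with $g^{(2)}$, it determines the zero-frequency squeezing of the quadrature in phase with the drive, and it turns any nonlinearity of the saturation curve into sub-Poissonian light. For a two-level atom, it makes the fluorescence measurably non-classical at every frequency and lowers the attainable noise from 1/4 to exactly 1/5 of shot noise.

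These predictions can be tested with photon counters and a phase-locked weak LO, as used in Ref. [8]. It remains open whether a mirror or active feedback can take a two-level atom below the value 1/5.

---

[1] L. Mandel, Opt. Lett. **4**, 205 (1979).

[2] S. Reynaud, *The resonance fluorescence cascade of a laser-excited two-level atom*, arXiv:2212.11137.

[3] M. J. Collett, D. F. Walls, and P. Zoller, Opt. Commun. **52**, 145 (1984).

[4] L. Mandel, Phys. Rev. Lett. **49**, 136 (1982).

[5] W. Vogel, Phys. Rev. Lett. **67**, 2450 (1991); Phys. Rev. A **51**, 4160 (1995).

[6] H. J. Carmichael, H. M. Castro-Beltran, G. T. Foster, and L. A. Orozco, Phys. Rev. Lett. **85**, 1855 (2000).

[7] G. T. Foster, L. A. Orozco, H. M. Castro-Beltran, and H. J. Carmichael, Phys. Rev. Lett. **85**, 3149 (2000).

[8] S. Gerber, D. Rotter, L. Slodička, J. Eschner, H. J. Carmichael, and R. Blatt, Phys. Rev. Lett. **102**, 183601 (2009); arXiv:0901.3979.

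[9] H. M. Castro-Beltran, R. Roman-Ancheyta, and L. Gutierrez, *Phase-dependent fluctuations in intermittent resonance fluorescence*, arXiv:1512.01200.

[10] C. H. H. Schulte *et al.*, Nature **525**, 222 (2015).

[11] B. Kühn, W. Vogel, M. Mraz, S. Köhnke, and B. Hage, Phys. Rev. Lett. **118**, 153601 (2017).

[12] E. Zubizarreta Casalengua, J. C. López Carreño, F. P. Laussy, and E. del Valle, arXiv:1901.09030 and arXiv:2004.11885.

[13] R. Narula, *Precision of clocks that tick by emitting quanta*, arXiv:2612.43491.

[14] M. Kitagawa and Y. Yamamoto, Phys. Rev. A **34**, 3974 (1986).

[15] S. Reynaud, C. Fabre, E. Giacobino, and A. Heidmann, Phys. Rev. A **40**, 1440 (1989).
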